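\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exple}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\sNP}{sNP}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Reg}{Reg}
\numberwithin{equation}{section}

\title{Asymptotically supersingular curves of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

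\begin{document}
\maketitle

\paragraph{Abstract --}
We prove that, in any fixed characteristic $p$, there are curves of every genus $g$ whose scaled Newton polygons converge to the supersingular line. More precisely, for $p$ odd, the slopes $\lambda_i$ of \emph{every} genus $g$ curve $y^2=x^{2g+1}+h(x)$ with $\deg h\le m$, where $1\le m\le g$, satisfy
\[
\frac1g\sum_{i=1}^{2g}\Bigl|\lambda_i-\frac12\Bigr|\ \ll\ \sqrt{\frac{\log p}{\log(2g/m)}}.
\]
Thus, for any $\varepsilon>0$, the curves whose Newton polygon is within $\varepsilon g$ of the supersingular one include families of dimension proportional to $g$, with generic endomorphism ring $\Z$. We answer three questions of Kramer-Miller on the asymptotic shape of Newton polygons, and we obtain a similar estimate for hypersurfaces of any dimension.

\section*{Introduction}
\setcounter{section}{1}

We study how close the Newton polygon of a curve of large genus can be to a straight line. Let $C$ be a smooth projective geometrically connected curve of genus $g$ in characteristic $p$. Its Newton polygon $\NP_C$ is the convex polygon from $(0,0)$ to $(2g,g)$ whose slopes $\lambda_1\le\dots\le\lambda_{2g}$ are those of Frobenius on $H^1(C)$. The curve is supersingular if all the $\lambda_i$ equal $1/2$. Supersingularity imposes about $g^2/4$ conditions, while curves have only $3g-3$ moduli. Nonetheless, one has (see \cite{GV}):

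\begin{theo}[van der Geer--van der Vlugt]
In characteristic $2$, there is a supersingular curve of every genus.
\end{theo}

The corresponding statement is open in every odd characteristic. See \cite{Pries} for a survey, and \cite{LMPT}, \cite{Schmidt} for constructions of unusual Newton polygons in special genera. Kramer-Miller \cite{KM} proposed an asymptotic form of the problem. Define the \emph{scaled Newton polygon} by $\sNP_C(x)=\NP_C(gx)/g$ for $x\in[0,2]$. A \emph{full family} is a sequence $(C_g)_g$ containing one curve of each genus.

\begin{theo}[Kramer-Miller]\label{t.KM}
For $p$ odd, there is a full family such that $\sNP_{C_g}(x)\ge x^2/4-o(1)$, uniformly on $[0,2]$, as $g\to\infty$.
\end{theo}

The parabola is the limit of the Hodge polygons used in the proof. At $x=1$, it only reaches half the height of the supersingular line $x/2$. Kramer-Miller asked the following (\cite[Questions 2.8, 5.3 and 5.2]{KM}).
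\begin{itemize}
\item[(Q1)] Given any symmetric convex graph $P$ from $(0,0)$ to $(2,1)$, is there a full family with $\sNP_{C_g}\ge P-o(1)$?
\item[(Q2)] Does this hold for at least one $P$ strictly above the parabola, even if $g$ is restricted to an arithmetic progression?
\item[(Q3)] Is there a full family whose scaled Newton polygons converge to the parabola?
\end{itemize}

\paragraph{}
In this article, we show that the three answers are positive. Put $d=2g+1$. For $1\le m<d$, let $\cH(g,m)$ be the family of genus $g$ curves
\[
y^2=x^d+h(x)\quad(p\ne2),\qquad\qquad y^2+y=x^d+h(x)\quad(p=2),
\]
where $h$ is any polynomial of degree at most $m$ (with $x^d+h$ separable if $p\neq 2$). We measure the distance to supersingularity by
\[
\delta(C):=\max_{0\le x\le 2g}\Bigl(\frac x2-\NP_C(x)\Bigr)=\frac12\sum_{i=1}^{2g}\Bigl|\lambda_i-\frac12\Bigr|.
\]
This is $0$ for a supersingular curve and $g/2$ for an ordinary one. Theorem \ref{t.KM} gives $\delta(C_g)\le g/4+o(g)$. Our main result is the following.

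\begin{theo}\label{t.main}
There is an absolute constant $c$ such that, for every prime $p$ and every curve $C$ in $\cH(g,m)$ over a field of characteristic $p$,
\[
\delta(C)\le c\cdot g\cdot\sqrt{\frac{\log p}{\log(d/m)}}.
\]
\end{theo}

The case $m=1$ settles (Q1) and (Q2), because any convex graph from $(0,0)$ to $(2,1)$ lies below the line $x/2$.

\begin{coro}\label{c.full}
For every prime $p$, there is a full family of curves over $\F_p$ such that, uniformly on $[0,2]$,
\[
\sNP_{C_g}(x)=\frac x2+O\Bigl(\sqrt{\frac{\log p}{\log g}}\Bigr)\qquad(g\to\infty).
\]
\end{coro}

Taking $m$ proportional to $g$ shows that curves close to the supersingular line need be neither rigid nor endowed with extra endomorphisms.

\begin{coro}\label{c.dim}
For every prime $p$ and every $\varepsilon>0$, there is $\kappa>0$ with the following property. For all large $g$, the moduli space $\mathcal M_g$ in characteristic $p$ contains an irreducible subvariety of dimension at least $\kappa g$ on which $\delta(C)\le\varepsilon g$. If $p$ is odd, the Jacobian of its geometric generic member has endomorphism ring $\Z$.
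\end{coro}

For comparison, the condition $\delta\le\varepsilon g$ defines a locus of codimension $(\frac14-O(\varepsilon))g^2$ in the moduli space of principally polarized abelian varieties. Theorem \ref{t.main} is sharp in two respects (Section \ref{s.upper}): its order of magnitude is attained, and, for $p$ odd, one has $\delta(C)=o(g)$ throughout $\cH(g,m)$ \emph{if and only if} $m=o(g)$.

Question (Q3) calls for different curves. Here the answer is a short deduction from a theorem of Kramer-Miller and Upton \cite{KMU}.

\begin{theo}\label{t.parabola}
For $p$ odd, there is a full family such that $\sNP_{C_g}(x)\to x^2/4$ uniformly on $[0,2]$.
\end{theo}

Theorem \ref{t.super} provides further limit shapes. We do not construct exactly supersingular curves in new genera, and we do not determine which convex graphs are limits in general.

\paragraph{}
The closest earlier results concern diagonal equations, whose Frobenius eigenvalues are Jacobi sums. In their work on Brauer--Siegel ratios, Griffon \cite{Griffon} and Ulmer \cite{Ulmer} combined Stickelberger's theorem with the equidistribution, on average, of the cosets of $\langle p\rangle$ in $(\Z/d\Z)^\times$. This shows that most of these sums have valuation close to the middle one. Their method applies to $y^2=x^d+1$, and a qualitative form of Corollary \ref{c.full} could be obtained from it. It does not apply to a general $h$, for which there is no group action and no formula for the eigenvalues.

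The proof of Theorem \ref{t.main} has two steps. First, Dwork's trace formula bounds the sum of the smallest slopes from below by the least ``cost'' of a permutation of lattice points in a cone (Lemma \ref{l.perm}). This step is classical. Bounding the cost of each point separately gives the Hodge bound of Adolphson and Sperber \cite{AS}. Finer studies of such cycles through base $p$ digits have been used to find the \emph{first} slope of Artin--Schreier curves (\cite{SZ}, \cite{Blache}).

Secondly, we observe that, when $m/d$ is small, a permutation of small cost acts approximately like $x\mapsto px$ on $\R/\Z$. We can follow this action for $K\asymp\log(d/m)/\log p$ steps, and we average the cost over these steps. This is in the spirit of Katz's use of iterates of Frobenius in \cite[\S1.4]{Katz}. The errors in the approximation are controlled by the cost itself (Proposition \ref{p.cost}). The averaged cost of a point is then governed by the mean of $K$ base $p$ digits, which is typically within $O(K^{-1/2})$ of its expected value. The outcome is a general estimate for exponential sums, Theorem \ref{t.general}.

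That estimate also applies in higher dimension.

\begin{theo}\label{t.hyp}
Let $n\geq2$ and $1\le m<d$. Let $X\subset\mathbb P^n$ be a smooth hypersurface over $\F_q$ with equation
\[
X_1^d+\dots+X_n^d+X_0^{d-m}H(X_0,\dots,X_n)=0,
\]
where $H$ is a form of degree $m$. The slopes $\lambda$ of $H^{n-1}(X)$ satisfy
\[
\sum_\lambda\Bigl|\lambda-\frac{n-1}2\Bigr|\ \ll_n\ d^n\sqrt{\frac{\log p}{\log(d/m)}}.
\]
\end{theo}

As a by-product, the special value estimate behind the Brauer--Siegel theorem of \cite{Griffon} extends from Fermat surfaces to all the surfaces above with $m=o(d)$ (Corollary \ref{c.BS}).

\paragraph{General notations}
We write $\{x\}=x-\lfloor x\rfloor$ and $x^+=\max(x,0)$. Constants implied by $\ll$ or $O(\cdot)$ are absolute, unless a subscript indicates otherwise. Throughout, $q=p^a$. We fix an embedding $\overline\Q\subset\C_p$ and normalize the valuation by $\ord p=1$. For $x>1$, we put $E(x)=\sqrt{\log p/\log x}$. Note that $E(x)\gg1$ when $x<p^2$.

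\section{Newton polygons and exponential sums}

This section recalls the standard facts that we need.

\subsection{Slopes}

The \emph{slope} of $\beta\in\C_p^\times$, relative to $\F_q$, is $\lambda(\beta)=\ord(\beta)/a$. The slopes of a curve over $\F_q$ are those of its Frobenius eigenvalues. They do not change under extension of $\F_q$, and they are symmetric under $\lambda\mapsto1-\lambda$. Hence $\delta(C)=\sum_i(\frac12-\lambda_i)^+$.

In a family of curves over an irreducible $\F_p$-variety, the Newton polygon is constant on a dense open subset \cite[\S2.3]{Katz}. It therefore suffices to prove our estimates over finite fields.

For $R\in\C_p(T)$ with $R(0)=1$, and $\theta\in\R$, put
\[
\Delta_\theta(R):=\sum_\beta\bigl(\theta-\lambda(\beta)\bigr)^+,
\]
where $\beta$ runs over the reciprocal zeros and the reciprocal poles of $R$, all counted with positive multiplicity. Clearly,
\begin{equation}\label{e.Delta}
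\Delta_\theta(R_1R_2)\le\Delta_\theta(R_1)+\Delta_\theta(R_2),\qquad
\Delta_{\theta+1}\bigl(R(qT)\bigr)=\Delta_\theta\bigl(R(T)\bigr).
\end{equation}

\subsection{Dwork's trace formula}\label{s.dwork}

Fix linearly independent vectors $e_1,\dots,e_r\in\Z^r$, and put $N=|\det(e_1,\dots,e_r)|$. For $v\in\R^r$, \emph{the symbols $v_1,\dots,v_r$ always denote the coordinates of $v$ in the basis $(e_i)$}, and $|v|=v_1+\dots+v_r$. Let
\[
\cS=\{s\in\Z^r\ :\ s_1,\dots,s_r\ge0\}.
\]
Let $f=\sum_\nu c_\nu X^\nu$ be a Laurent polynomial in $r$ variables over $\F_q$. We assume that $f$ is \emph{supported in the simplex}, meaning that each exponent $\nu$ of $f$ lies in $\cS$ and has $|\nu|\le1$. For a nontrivial character $\psi$ of $\F_p$, put
\[
S_k(f)=\sum_{x\in(\F_{q^k}^\times)^r}\psi\bigl(\Tr_{\F_{q^k}/\F_p}f(x)\bigr),\qquad
L(f,T)=\exp\Bigl(\sum_{k\ge1}S_k(f)\frac{T^k}k\Bigr).
\]
The function $L(f,T)$ is rational. We recall Dwork's expression for it (see \cite{AS}).

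Let $\pi$ be a root of $\sum_{i\geq0}t^{p^i}/p^i$ of valuation $1/(p-1)$, and let $\Theta(t)$ be the Artin--Hasse exponential of $\pi t$. The coefficient of $t^j$ in $\Theta$ has valuation at least $j/(p-1)$. We choose $\pi$ so that $\Theta(1)=\psi(1)$. If $\hat u$ is the Teichm\"uller lift of $u\in\F_{p^k}$, then $\psi(\Tr u)=\prod_{j<k}\Theta(\hat u^{p^j})$. For $t\in\Z/a\Z$, write
\[
\prod_\nu\Theta\bigl(\hat c_\nu^{\,p^t}X^\nu\bigr)=\sum_{w\in\Z^r}F_t(w)X^w.
\]
Let $\ell(w)$ be the least number of exponents of $f$, repetitions allowed, whose sum is $w$. We set $\ell(w)=\infty$ if $w$ is not such a sum. Then
\begin{equation}\label{e.length}
\ord F_t(w)\ge\frac{\ell(w)}{p-1},\qquad\ell(w)\ge|w|.
\end{equation}

Consider the matrices $A_t=\bigl(F_t(ps-s')\bigr)_{s,s'\in\cS}$ and $A=A_{a-1}\cdots A_1A_0$. Multiplying each $(s,s')$ entry by $\pi^{|s'|-|s|}$ amounts to a conjugation by a diagonal matrix. After this, by \eqref{e.length}, all entries in row $s$ of $A_t$ have valuation at least $|s|$. These matrices are therefore completely continuous in the sense of \cite{Serre}. So the series $D(T)=\det(1-TA)$ is entire, and its coefficients are given by the usual convergent expansions in minors.

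Orthogonality of characters gives the trace formula $S_k(f)=(q^k-1)^r\Tr(A^k)$, that is,
\begin{equation}\label{e.trace}
L(f,T)=\prod_{j=0}^rD(q^jT)^{(-1)^{r-j+1}\binom rj}.
\end{equation}

\section{Polynomials with exponents near the vertices of a simplex}

All our applications fit in one setting, which we now describe.

\subsection{Definition}

For $1\le i\le r$, the group $\{v_i : v\in\Z^r\}$ equals $d_i^{-1}\Z$ for some integer $d_i\ge1$.

\begin{defi}\label{d.close}
Let $0<\alpha<1$. A Laurent polynomial $f$ supported in the simplex is \emph{$\alpha$-diagonal} if
\begin{itemize}
\item[(i)] for each exponent $\nu$ of $f$, each coordinate $\nu_i$ is within $\alpha$ of an integer;
\item[(ii)] $d_i\ge1/\alpha$ for all $i$.
\end{itemize}
\end{defi}

We make no assumption on the coefficients. In particular, $f$ may be degenerate, and $p$ may divide $N$.

\subsection{Examples}

In these examples, $1\le m<d$ and $h$ has degree at most $m$. In each of them, $f$ is $\alpha$-diagonal with $\alpha=m/d$.

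\begin{exple}\label{x.AS}
Take $r=1$, $e_1=d$ and $f=x^d+h(x)$. Then $N=d_1=d$.
\end{exple}

\begin{exple}\label{x.super}
Take $r=2$ and $f(z,x)=z^n(x^d+h(x))$, with $e_1=(n,d)$ and $e_2=(n,0)$. The point $(u,v)$ has coordinates $v/d$ and $u/n-v/d$. Thus $N=nd$ and $d_1,d_2\ge d$. The exponent $(n,j)$ has coordinates $j/d$ and $1-j/d$.
\end{exple}

\begin{exple}\label{x.hyp}
Take $r=n+1$ and $f=z\bigl(x_1^d+\dots+x_n^d+h(x_1,\dots,x_n)\bigr)$. As a basis, take the exponents of $zx_1^d,\dots,zx_n^d$ and $z$. The exponent of $z^ux_1^{j_1}\cdots x_n^{j_n}$ has coordinates $j_1/d,\dots,j_n/d$ and $u-\sum j_i/d$. Thus $N=d^n$, and all the $d_i$ equal $d$.
\end{exple}

\subsection{A preliminary lemma}

Let $f$ be supported in the simplex. A \emph{cycle system} for $f/\F_q$ consists of a finite set $\Omega$, a permutation $\sigma$ of $\Omega$, and a map $s:\Omega\to\cS$, subject to two conditions: each fibre of $s$ has at most $a$ elements, and
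\[
\ell_\omega:=\ell\bigl(p\,s(\omega)-s(\sigma\omega)\bigr)<\infty\qquad\text{for all }\omega\in\Omega.
\]
Its \emph{cost} is $M=\frac1{p-1}\sum_\omega\ell_\omega$. Summing the inequalities $\ell_\omega\ge p|s(\omega)|-|s(\sigma\omega)|$ over $\Omega$ gives
\begin{equation}\label{e.hodge}
M\ge\sum_{\omega\in\Omega}|s(\omega)|.
\end{equation}

\begin{lemm}\label{l.perm}
For every $\theta>0$, there is a cycle system (possibly empty) such that
\[
\Delta_\theta\bigl(L(f,T)\bigr)\le\frac{2^r}a\bigl(\theta|\Omega|-M\bigr).
\]
\end{lemm}

\begin{proof}
Let $\beta_1,\dots,\beta_k$ be the reciprocal zeros of $D$ of slope less than $\theta$. There are finitely many, since $D$ is entire. By the theory of Newton polygons, the coefficient $D_k$ of $T^k$ in $D$ has valuation $a\sum_j\lambda(\beta_j)$. Multiplication by $q^j$ does not decrease slopes, so \eqref{e.trace} gives
\[
\Delta_\theta\bigl(L(f,T)\bigr)\le2^r\sum_{j=1}^k\bigl(\theta-\lambda(\beta_j)\bigr)=\frac{2^r}a\bigl(\theta ak-\ord D_k\bigr).
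\]
By the Cauchy--Binet formula,
\[
(-1)^kD_k=\sum_{(I_t)}\ \prod_{t\in\Z/a\Z}\det\bigl(F_t(ps-s')\bigr)_{s\in I_{t+1},\,s'\in I_t},
\]
where the $I_t$, for $t\in\Z/a\Z$, run over the subsets of $\cS$ with $k$ elements. Expand the determinants. At least one of the resulting terms has valuation at most $\ord D_k$. This term corresponds to sets $I_t$ and bijections $I_{t+1}\to I_t$.

Let $\Omega$ be the disjoint union of the $I_t$, let $\sigma$ be given by these bijections, and let $s$ be the inclusion on each $I_t$. This is a cycle system with $|\Omega|=ak$, and $M\le\ord D_k$ by \eqref{e.length}.
\end{proof}

\section{Averages along multiplication by $p$}

For an integer $K\ge1$ and $x\in\R/\Z$, put
\[
B_K(x):=\frac1K\sum_{j=0}^{K-1}\bigl\{p^j(x+p^{-K})\bigr\}.
\]
We show that $B_K$ is close to $1/2$ on average over any large finite subgroup of $\R/\Z$.

\begin{prop}\label{p.digits}
For every integer $d\ge p^K$,
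\[
\frac1d\sum_{k=0}^{d-1}\Bigl|B_K\Bigl(\frac kd\Bigr)-\frac12\Bigr|\le\frac2{\sqrt K}.
\]
\end{prop}

\begin{proof}
Let $y=\{x+p^{-K}\}$, and let $y_j=p\{p^{j-1}y\}-\{p^jy\}$ be its $j$-th digit in base $p$. Summing over $j$ gives
\[
y_1+\dots+y_K=(p-1)K\,B_K(x)+\{y\}-\{p^Ky\}.
\]
So $B_K(x)$ is within $1/K$ of $Y:=(y_1+\dots+y_K)/((p-1)K)$.

If the digits are independent and uniformly distributed, then $Y$ has mean $1/2$ and variance at most $1/(4K)$. In that case, the mean of $|Y-1/2|$ is at most $1/(2\sqrt K)$.

A given string of $K$ digits corresponds to a half-open arc of length $p^{-K}$ in $\R/\Z$. Such an arc contains at most $dp^{-K}+1\le2dp^{-K}$ of the points $k/d$. The average in the statement is therefore at most $2\cdot\frac1{2\sqrt K}+\frac1K$.
\end{proof}

The shift by $p^{-K}$ in the definition of $B_K$ serves to absorb the discontinuity of the fractional part, by means of the next inequality.

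\begin{lemm}\label{l.frac}
For all $x,\eta\in\R$ and $\rho>0$, one has $\{x+\eta\}\ge\{x+\rho\}-2\rho-|\eta|/\rho$.
\end{lemm}

\begin{proof}
If $|\eta|>\rho$, the right-hand side is negative. Otherwise $x+\eta=(x+\rho)-t$ with $0\le t\le2\rho$. It remains to note that $\{y-t\}\ge\{y\}-t$ for all $y$ and all $t\ge0$.
\end{proof}

\section{Upper bounds on Newton polygons}\label{s.upper}

Here we exhibit curves whose polygons stay away from the supersingular line. The results of this section are not used in the proof of Theorem \ref{t.main}.

\subsection{Sharpness of Theorem \ref{t.main}}

\begin{prop}
Let $p=2$, and let $C$ be the curve $y^2+y=x^{2^n-1}$, which lies in $\cH(g,1)$ for $g=2^{n-1}-1$. Then $\delta(C)\gg g/\sqrt{\log g}$ as $n\to\infty$.
\end{prop}

\begin{proof}
Up to sign, the Frobenius eigenvalues of $C$ over $\F_{2^n}$ are the Gauss sums of the nontrivial characters of $\F_{2^n}^\times$. By Stickelberger's theorem, their slopes are $w(j)/n$ for $0<j<2^n-1$, where $w(j)$ is the sum of the binary digits of $j$. The claim follows from the de Moivre--Laplace theorem.
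\end{proof}

\begin{prop}
Let $p$ be odd and $g'=\lfloor(m-1)/2\rfloor$. A general member $C$ of $\cH(g,m)$ has $\delta(C)\ge g'/2$.
\end{prop}

\begin{proof}
We may assume $g'\ge1$. It suffices to show that the $p$-rank of $C$, which is the multiplicity of the slope $0$, is at least $g'$.

For $P=tx^d+h$, let $U(t,h)$ be the $g\times g$ matrix whose $(i,j)$ entry is the coefficient of $x^{pi-j}$ in $P^{(p-1)/2}$. If $t\ne0$ and $P$ is separable, the $p$-rank of $y^2=P$ is the rank of a certain product $V(t,h)$ of $g$ Frobenius twists of $U(t,h)$ (see \cite{AH}).

Choose $h_0$ of degree $2g'+1$ such that $y^2=h_0$ is an ordinary curve of genus $g'$; such curves exist by \cite{GP}. For $j\le g'<i$, we have $pi-j>\deg h_0^{(p-1)/2}$. So $U(0,h_0)$ is block triangular, and its upper left $g'\times g'$ block is invertible. Hence $V(0,h_0)$ has rank at least $g'$.

This condition on the rank is open, so it holds for general $(t,h)$. Dividing $P$ by $t$ gives a general member of $\cH(g,m)$.
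\end{proof}

\subsection{Proof of Theorem \ref{t.parabola}}

We use the following case of the criterion of \cite{KMU} for the Newton and Hodge polygons of a character to coincide.

\begin{theo}[Kramer-Miller--Upton]\label{t.KMU}
Let $p$ be odd, let $Y/\F_q$ be an ordinary curve of genus $\gamma$, and let $Z\subset Y(\F_q)$ be a set of $b\ge1$ points. Let $\chi$ be a character of $\pi_1(Y\smallsetminus Z)$ of order $p^k$, which is totally ramified with Swan conductor $p^{k-1}$ at each point of $Z$. Then the slopes of the $L$-function of $\chi$ are $0$ and $1$, each with multiplicity $\gamma-1+b$, and $j/p^{k-1}$ for $0<j<p^{k-1}$, each with multiplicity $b$.
\end{theo}

Fix $n\ge1$. Take an ordinary curve $Y$ of genus $\gamma\geq1$ over $\overline\F_p$, and an integer $b\ge2\gamma$. By the Riemann--Roch theorem, there is a function $u$ on $Y$ with exactly $b$ poles, all simple. Let $C\to Y$ be the $\Z/p^n\Z$-cover attached to the Witt vector $(u,0,\dots,0)$.

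This cover is totally ramified at the poles of $u$. At each pole, a character of order $p^k$ has Swan conductor $p^{k-1}$. So the genus $g$ of $C$ is given by
\[
g-1=p^n(\gamma-1)+b\,c_n,\qquad c_n=\frac{p-1}2\sum_{k=1}^np^{k-1}(p^{k-1}+1).
\]
Since $c_n\equiv-1\bmod p$, every large $g$ is of this form with $1\le\gamma\le c_n$. Moreover, $b\to\infty$ as $g\to\infty$.

By Theorem \ref{t.KMU}, the distribution of the slopes of $C$ then converges, as $g\to\infty$, to the probability measure
\[
\mu_n=\frac{p-1}{2c_n}\sum_{k=1}^np^{k-1}(p^{k-1}+1)\,\upsilon_k,
\]
where $\upsilon_k$ is the uniform probability measure on $\{j/p^{k-1}:0\le j\le p^{k-1}\}$. As $n\to\infty$, the measure $\mu_n$ converges weakly to the Lebesgue measure on $[0,1]$.

Letting $n$ grow slowly enough with $g$, we obtain a full family whose slopes become equidistributed in $[0,1]$. The derivative of $\sNP_{C_g}$ then converges boundedly to $x/2$ almost everywhere. Integrating, we get $\sNP_{C_g}(x)\to x^2/4$ uniformly. \qed

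\section{Lower bounds on Newton polygons}

We keep the notations of \S\ref{s.dwork}. The set $\cS_0=\{s\in\cS : s_i<1\text{ for all }i\}$ is a system of representatives of $\Z^r/\bigoplus\Z e_i$, so $|\cS_0|=N$. Every $s\in\cS$ is the sum of $\sum_i\lfloor s_i\rfloor e_i$ and of an element of $\cS_0$. We first record what the Hodge bound gives.

\begin{prop}\label{p.trivial}
If $f$ is supported in the simplex and $\theta>0$, then $\Delta_\theta(L(f,T))\ll_{r,\theta}N$.
\end{prop}

\begin{proof}
By \eqref{e.hodge}, every cycle system satisfies
\[
\theta|\Omega|-M\le a\sum_{s\in\cS}(\theta-|s|)^+\le a\,\theta(\theta+1)^rN.
\]
We conclude by Lemma \ref{l.perm}.
\end{proof}

For $\alpha$-diagonal polynomials, this can be improved at the middle slope $\theta=r/2$.

\begin{theo}\label{t.general}
Let $f$ be an $\alpha$-diagonal Laurent polynomial in $r$ variables over $\F_q$, with $\alpha\le p^{-2}$. Then
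\[
\Delta_{r/2}\bigl(L(f,T)\bigr)\ll_rN\cdot E(1/\alpha).
\]
The implied constant is effective and depends only on $r$.
\end{theo}

\subsection{The cost of a cycle system}

\begin{prop}\label{p.cost}
Let $f$ be $\alpha$-diagonal, and let $(\Omega,\sigma,s)$ be a cycle system of cost $M$. For all $K\ge1$ and $1\le i\le r$,
\[
\sum_{\omega\in\Omega}\{s_i(\omega)\}\ \ge\ \sum_{\omega\in\Omega}B_K\bigl(s_i(\omega)\bigr)-\frac{2|\Omega|}K-\alpha p^KM.
\]
\end{prop}

\begin{proof}
The vector $p\,s(\omega)-s(\sigma\omega)$ is a sum of $\ell_\omega$ exponents of $f$. By Definition \ref{d.close}(i), its $i$-th coordinate is within $\alpha\ell_\omega$ of an integer. By induction on $j\ge0$, there are real numbers $\eta_j(\omega)$ such that
\[
s_i(\sigma^j\omega)\equiv p^js_i(\omega)+\eta_j(\omega)\pmod1,\qquad
|\eta_j(\omega)|\le\alpha\sum_{l=0}^{j-1}p^{j-1-l}\,\ell_{\sigma^l\omega}.
\]
We apply Lemma \ref{l.frac} with $x=p^js_i(\omega)$, $\eta=\eta_j(\omega)$ and $\rho=p^{j-K}$. This gives
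\[
\{s_i(\sigma^j\omega)\}\ge\bigl\{p^j(s_i(\omega)+p^{-K})\bigr\}-2p^{j-K}-\alpha p^K\sum_{l=0}^{j-1}p^{-1-l}\,\ell_{\sigma^l\omega}.
\]

Now sum over $\omega\in\Omega$. Since $\sigma$ is a permutation, the left-hand side becomes $\sum_\omega\{s_i(\omega)\}$. For the same reason, $\sum_\omega\ell_{\sigma^l\omega}=(p-1)M$ for each $l$. As $\sum_{l\geq0}p^{-1-l}=1/(p-1)$, we obtain
\[
\sum_\omega\{s_i(\omega)\}\ge\sum_\omega\bigl\{p^j(s_i(\omega)+p^{-K})\bigr\}-2p^{j-K}|\Omega|-\alpha p^KM.
\]
It remains to average over $0\le j<K$, and to use $\sum_{j<K}p^{j-K}\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{t.general}}

Let $K=\lfloor\log(1/\alpha)/(2\log p)\rfloor$. Then $K\ge1$ and $\alpha\le p^{-2K}$, so that
\[
\alpha p^K\le\frac1K,\qquad d_i\ge p^K,\qquad\frac1{\sqrt K}\le2E(1/\alpha).
\]
By Lemma \ref{l.perm}, it suffices to prove that every cycle system satisfies
\begin{equation}\label{e.goal}
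\frac r2|\Omega|-M\ll_r\frac{aN}{\sqrt K}.
\end{equation}

We may assume that $M\le r|\Omega|/2$, since otherwise the left-hand side is negative. Then $\alpha p^KM\le r|\Omega|/(2K)$. In \eqref{e.hodge}, write $|s|=\sum_i\lfloor s_i\rfloor+\sum_i\{s_i\}$, and apply Proposition \ref{p.cost} for each $i$. Since $2r+r^2/2\le3r^2$, we find
\[
M\ge\sum_{\omega\in\Omega}W\bigl(s(\omega)\bigr),\qquad\text{where}\quad
W(s):=\sum_{i=1}^r\bigl(\lfloor s_i\rfloor+B_K(s_i)\bigr)-\frac{3r^2}K.
\]
The fibres of $s:\Omega\to\cS$ have at most $a$ elements. Hence
\[
\frac r2|\Omega|-M\le a\sum_{s\in\cS}\Bigl(\frac r2-W(s)\Bigr)^+.
\]

A point $s$ contributes to this sum only if $\lfloor s_i\rfloor<4r^2$ for all $i$. Its contribution is at most that of its representative in $\cS_0$, because $B_K$ is $1$-periodic. Therefore
\[
\sum_{s\in\cS}\Bigl(\frac r2-W(s)\Bigr)^+\le(4r^2)^r\sum_{s\in\cS_0}\Bigl(\frac{3r^2}K+\sum_{i=1}^r\Bigl|B_K(s_i)-\frac12\Bigr|\Bigr).
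\]
The map $s\mapsto s_i\bmod1$ is a surjective homomorphism from $\Z^r/\bigoplus\Z e_j$ onto $d_i^{-1}\Z/\Z$. So it takes each of its values exactly $N/d_i$ times on $\cS_0$. By Proposition \ref{p.digits}, the right-hand side is at most
\[
(4r^2)^r\,N\Bigl(\frac{3r^2}K+\frac{2r}{\sqrt K}\Bigr).
\]
This proves \eqref{e.goal}. \qed

\subsection{Conclusion for curves}

We treat cyclic covers of any degree prime to $p$, as this needs no extra work. For a rational number $x$ with denominator prime to $p$, let $\tau(x)$ be the mean value of the periodic sequence $(\{p^tx\})_{t\ge0}$.

\begin{theo}\label{t.super}
Let $n\ge2$ be prime to $pd$, and let $1\le m<d$. Let $P=x^d+h$ be separable, with $\deg h\le m$. The curve $C:y^n=P(x)$ has genus $g=(n-1)(d-1)/2$, and its slopes can be indexed as $\lambda_{j,l}$ (with $0<j<n$ and $0<l<d$) in such a way that
\[
\sum_{j,l}\bigl|\lambda_{j,l}-\tau(j/n)\bigr|\ll g\cdot E(d/m).
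\]
\end{theo}

\begin{proof}
The genus is given by the Riemann--Hurwitz formula. The estimate is trivial if $d/m<p^2$, so we assume $d/m\ge p^2$. We may work over a finite field $\F_q$ with $q\equiv1\bmod n$.

Let $\chi$ run over the nontrivial characters of $\F_q^\times$ with $\chi^n=1$, extended by $\chi(0)=0$. Let $\chi_k$ be the composite of $\chi$ with the norm from $\F_{q^k}$. By Weil's theorem,
\[
\sum_{x\in\F_{q^k}}\overline\chi_k\bigl(P(x)\bigr)=-\sum_{l=1}^{d-1}\beta_{\chi,l}^k,
\]
where the $\beta_{\chi,l}$ are the $2g$ Frobenius eigenvalues of $C$. They can be numbered so that $\beta_{\overline\chi,l}=q/\beta_{\chi,l}$.

Put $G_\chi=-\sum_{u\in\F_q}\chi(u)\psi(\Tr u)$. Then $G_\chi G_{\overline\chi}=\pm q$. By Stickelberger's theorem, the slopes of the $G_\chi$ are the numbers $\tau(j/n)$, for $0<j<n$. By the Hasse--Davenport relation, for $u\in\F_{q^k}^\times$,
\[
\sum_{z\in\F_{q^k}}\psi\bigl(\Tr(z^nu)\bigr)=-\sum_\chi\overline\chi_k(u)\,G_\chi^k.
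\]
For $u=0$, the left-hand side is $q^k$. For $f=z^nP(x)$, it follows that
\[
S_k(f)=\sum_{\chi,l}(G_\chi\beta_{\chi,l})^k+\sum_\chi\bigl(G_\chi\,\overline\chi(P(0))\bigr)^k+1+q^k(R_k-1),
\]
where $R_k$ is the number of roots of $P$ in $\F_{q^k}^\times$.

The last term contributes to $L(f,T)$ only zeros and poles of slope $1$. All the other terms contribute poles. So those $G_\chi\beta_{\chi,l}$ that have slope less than $1$ are reciprocal poles of $L(f,T)$, with no cancellation. Theorem \ref{t.general} and Example \ref{x.super} now give
\[
\sum_{\chi,l}\bigl(\lambda(G_{\overline\chi})-\lambda(\beta_{\chi,l})\bigr)^+
=\sum_{\chi,l}\bigl(1-\lambda(G_\chi\beta_{\chi,l})\bigr)^+
\le\Delta_1\bigl(L(f,T)\bigr)\ll nd\cdot E(d/m).
\]
Replacing $\chi$ by $\overline\chi$ changes the sign of $\lambda(G_{\overline\chi})-\lambda(\beta_{\chi,l})$. The sum of the absolute values of these differences is therefore twice the left-hand side. Since $nd\le8g$, the theorem follows.
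\end{proof}

For fixed $n$ and $m=o(d)$, the scaled Newton polygons thus converge to the polygon in which the slopes $\tau(j/n)$ have equal weights. For instance, if $n=3$ and $p\equiv1\bmod3$, the limit has only the slopes $1/3$ and $2/3$.

\begin{proof}[Proof of Theorem \ref{t.main}]
For $p$ odd, take $n=2$ in Theorem \ref{t.super}, and note that $\tau(1/2)=1/2$.

For $p=2$, we may again assume $d/m\ge p^2$. Let $f=x^d+h$, and let $\beta_1,\dots,\beta_{2g}$ be the Frobenius eigenvalues of $C$. Counting points gives $S_k(f)=-\sum_l\beta_l^k-\psi(\Tr h(0))^k$. So the $\beta_l$ are reciprocal zeros of $L(f,T)$, and $\delta(C)\le\Delta_{1/2}(L(f,T))$. We conclude by Theorem \ref{t.general} and Example \ref{x.AS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.full}]
Take $m=1$, with $h=1$ if $p\nmid d$ and $h=x$ if $p\mid d$. In both cases $x^d+h$ is separable. Now apply Theorem \ref{t.main} and the inequalities $0\le x/2-\sNP_C(x)\le\delta(C)/g$.
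\end{proof}

\begin{proof}[Proof of Corollary \ref{c.dim}]
Take $m=\lfloor d\,p^{-c^2/\varepsilon^2}\rfloor$, and $g$ so large that $m\ge3$ and $d\geq 9$. By Theorem \ref{t.main}, we have $\delta(C)\le\varepsilon g$ throughout $\cH(g,m)$. We claim that the image of this irreducible family in $\mathcal M_g$ has dimension at least $m/2-2$.

For $p$ odd, the family has $m+1$ parameters. A monic separable polynomial is determined by its roots, and the curve determines its branch locus up to $\mathrm{PGL}_2$. So the fibres of the map to $\mathcal M_g$ have dimension at most $3$.

For $p=2$, consider the $h$ that involve only odd powers of $x$. They depend on at least $m/2$ parameters. Every class of $\overline\F_2[x]$ modulo the elements $u^2+u$ has a unique representative involving only odd powers. The curve determines this class up to an affine change of the variable $x$. So the fibres have dimension at most $2$, and the claim follows.

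Finally, let $p$ be odd. For $3\le m<d$, the polynomial $x^d+t_mx^m+\dots+t_0$ has Galois group $S_d$ over $\overline\F_p(t_0,\dots,t_m)$, by \cite[Proposition 3.6]{BBR}. Zarhin has proved that, in characteristic $\ne2$, the Jacobian of $y^2=P(x)$ has geometric endomorphism ring $\Z$ whenever $P$ has degree $d\ge9$ and Galois group $S_d$ (see \cite{Zarhin}). This gives the last assertion.
\end{proof}

\subsection{Conclusion for hypersurfaces}

\begin{proof}[Proof of Theorem \ref{t.hyp}]
There are $O_n(d^n)$ slopes, all in $[0,n-1]$, so we may assume $d/m\ge p^2$. The slopes are symmetric under $\lambda\mapsto n-1-\lambda$. By purity, no eigenvalue on $H^{n-1}(X)$ cancels in the zeta function $Z(X,T)$. By \eqref{e.Delta}, the sum to be bounded is thus at most $2\Delta_{(n+1)/2}(Z(X,qT))$.

Partition $\mathbb P^n$ into tori, according to which coordinates vanish. In such a torus $\mathbb G_m^k$, the hypersurface $X$ cuts out the zero set $X'$ of a polynomial $Q$ of degree at most $d$. Orthogonality of additive characters gives
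\[
Z(X',qT)=L(zQ,T)\cdot Z(\mathbb G_m^k,T).
\]
The second factor contributes $O_n(1)$ to $\Delta_{(n+1)/2}$.

If $k<n$, the polynomial $zQ$ is supported in a simplex with $N=d^k$, as in Example \ref{x.hyp}. By Proposition \ref{p.trivial}, the first factor contributes $O_n(d^{n-1})$. If $k=n$, it contributes $O_n(d^nE(d/m))$, by Theorem \ref{t.general} and Example \ref{x.hyp}. We add these contributions using \eqref{e.Delta}, and note that $1/d\ll E(d/m)$.
\end{proof}

Now let $n=3$, and let $\beta_1,\dots,\beta_b$ be the Frobenius eigenvalues on $H^2(X)$, so that $b\sim d^3$. Consider the special value
\[
P^*(X)=\prod_{\beta_j\ne q}(1-\beta_j/q).
\]
As in \cite{Griffon}, we bound it from below by bounding its denominator.

\begin{coro}\label{c.BS}
Fix $\F_q$. Let $X$ run through surfaces as in Theorem \ref{t.hyp}, with $d\to\infty$ and $m=o(d)$. Then $\log|P^*(X)|=o(d^3)$. If, moreover, the Brauer groups $\Br(X)$ are finite, then
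\[
\log\bigl(|\Br(X)|\cdot\Reg(X)\bigr)\sim\frac{\log q}6\,d^3,
\]
where $\Reg(X)$ is the absolute value of the discriminant of the N\'eron--Severi lattice of $X$.
\end{coro}

\begin{proof}
The number $P^*(X)$ is a nonzero element of $\Z[1/p]$. Its valuation is at least $-a\sum_j(1-\lambda(\beta_j))^+$. Hence Theorem \ref{t.hyp} gives $\log|P^*(X)|\ge-o(d^3)$.

For the upper bound, put $z_j=\beta_j/q$, a complex number of modulus $1$. For fixed $k\geq1$, the sum
\[
\sum_jz_j^k=q^{-k}\bigl(|X(\F_{q^k})|-1-q^{2k}\bigr)
\]
is bounded independently of $d$, because $X\subset\mathbb P^3$. By Weyl's criterion, the $z_j$ become equidistributed on the unit circle. In particular, only $o(b)$ of them equal $1$. So, for every $t>0$,
\[
\limsup\frac{\log|P^*(X)|}b\le\int_{|z|=1}\max\bigl(\log|1-z|,-t\bigr)\,d\mu(z),
\]
where $\mu$ is the Haar probability measure. The right-hand side tends to $0$ as $t\to\infty$.

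When $\Br(X)$ is finite, the Artin--Tate formula holds (see \cite{Milne}). For a smooth surface in $\mathbb P^3$, it reads $|\Br(X)|\cdot\Reg(X)=q^{\binom{d-1}3}|P^*(X)|$. The last assertion follows.
\end{proof}

\end{document}
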